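\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\jap}[1]{\langle #1 \rangle}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ze}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{The Friedel Sum Rule in Disordered Metals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the charge displaced by an impurity in a medium which is not homogeneous at infinity. The medium is a lattice Hamiltonian in any dimension, with arbitrary bounded real nearest-neighbor hopping and potential, plus independent Gaussian site disorder of any nonzero strength. We prove that, for almost every Fermi energy, the local displaced charges are unconditionally summable in mean square, and that their sum is the spectral shift function. Thus the Friedel sum rule holds whether the states at the Fermi energy are localized or extended. We also show that the rule can fail without disorder: in two or more dimensions there is a medium in which the excess charge diverges.
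\end{abstract}

\maketitle

\section{Introduction}

A sum rule is valuable to the extent that it is insensitive to the material in which it is applied. Gauss's law, for instance, can be used in a dirty sample as well as in a clean one, and with a surface of any shape. In this paper we ask whether the same is true of its counterpart in quantum scattering theory, the Friedel sum rule \cite{Friedel}.

Let $H_0$ be the one-electron Hamiltonian of a medium, and let $H=H_0+V$, where $V$ is the potential of an impurity. Fill the levels up to the Fermi energy $\lambda$. The rule says that the charge $Z(\lambda)$ displaced by the impurity is the total phase shift of the scattering matrix $S(\lambda)$:
\begin{equation}\label{FSR}
Z(\lambda)=\frac1{2\pi i}\log\det S(\lambda).
\end{equation}
The right-hand side has a meaning in great generality. If $V$ is of trace class, Krein's spectral shift function (SSF) is the unique $\xi\in L^1(\re)$ such that
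\[
\Tr[f(H)-f(H_0)]=-\int f'(\lambda)\xi(\lambda)\,d\lambda,\qquad f\in C_0^\infty(\re).
\]
With this sign convention, the Birman--Krein formula reads $\det S(\lambda)=e^{2\pi i\xi(\lambda)}$ for almost every $\lambda$ in the absolutely continuous spectrum.\footnote{\ See \cite{Kr}, and \cite{Y}, Chapter 8.} The difficulty lies in the left-hand side. Formally, $Z(\lambda)$ is the trace of $E_H(\lambda)-E_{H_0}(\lambda)$, where $E_H(\lambda)=1_{(-\infty,\lambda]}(H)$. When there is scattering, however, this difference need not even be compact \cite{P}. One therefore introduces
\[
Z_R(\lambda)=\Tr\bigl[\vartheta_R(E_H(\lambda)-E_{H_0}(\lambda))\vartheta_R\bigr],\qquad \vartheta_R(x)=\vartheta(x/R),
\]
with a real $\vartheta\in C_0^\infty(\re^n)$ equal to $1$ near the origin. The content of (\ref{FSR}) is then that $Z_R(\lambda)\to\xi(\lambda)$ as $R\to\infty$.

This is known in two opposite situations. Kohmoto, Koma and Nakamura \cite{KKN} proved it for $H_0=-\triangle$ on $\re^n$ and all $\lambda>0$, when $V=O(|x|^{-\alpha})$ with $\alpha>n+3$. Their proof uses microlocal resolvent estimates, which express that an outgoing wave does not return. For random Schr\"odinger operators in the region of complete localization, Dietlein, Gebert and M\"uller \cite{DGM} proved that the difference of the projections is of trace class, and that its trace is the SSF. In that case there is no scattering, and the SSF is an integer. For general backgrounds there are also convergence theorems for finite-volume spectral shift functions, in which one first integrates over the energy \cite{HM}.

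A real metal belongs to neither situation. Its waves are expected to be extended,\footnote{\ Absolutely continuous spectrum for the weakly disordered Anderson model with uniform site distribution and $n\ge3$ is reported in the preprint \cite{OA}. We do not use this result.} but they are scattered again at every distance from the impurity. According to the physics literature, disorder damps the mean Friedel oscillations \cite{dG}, whereas in a given sample they keep a power-law size and acquire random phases \cite{ZS}. So absolute summability is not to be expected. As far as we know, the rule has not been proved for a disordered medium without assuming localization.

We consider the operators
\begin{equation}\label{model}
H_0=T+\sigma\omega,\qquad H=H_0+V\qquad\text{on }\ell^2(\ze^n),\quad n\ge1 .
\end{equation}
Here $T$ is any bounded real symmetric matrix such that $T(x,y)=0$ unless $x$ and $y$ are equal or nearest neighbors. It may be the Laplacian plus a periodic or quasi-periodic potential, or a sample of a random alloy; no ergodicity is assumed. The potential $\omega=(\omega_x)$ consists of independent standard Gaussian variables on a probability space $\Omega$, and $\sigma>0$ is arbitrary. The impurity is a nonrandom real potential with
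\begin{equation}\label{assumpV}
\sum_x|V(x)|^{1/2}<\infty .
\end{equation}
The charge displaced at the site $x$ is
\[
q_x(\lambda)=\jap{\delta_x,(E_H(\lambda)-E_{H_0}(\lambda))\delta_x}.
\]
Our main result, Theorem~\ref{thm:main}, is that for almost every $\lambda\in\re$,
\[
\sum_{x\in\ze^n}q_x(\lambda)=\xi(\lambda),\qquad\text{with unconditional convergence in }L^2(\Omega).
\]
In particular $\E|Z_R(\lambda)-\xi(\lambda)|^2\to0$, and the same holds for sharp cutoffs of any shape. This is an identity between random variables, and not only between their means. It holds in every dimension and at every strength of the disorder, with no hypothesis on the spectral type. For a finitely supported impurity we also obtain the averaged rule at every energy (Corollary~\ref{cor:mean}).

One might suspect that such a result follows from abstract perturbation theory. It does not. For $n\ge2$ and $\sigma=0$, we construct in Theorem~\ref{thm:fail} a matrix $T$ and a one-site impurity for which $\xi$ is analytic on $(-2,2)$, while $Z_R$ diverges there in measure at the rate $\sqrt{\log R}$. Thus the Friedel sum rule is not valid in all media, but an arbitrarily small amount of Gaussian disorder restores it.

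The proof uses the Hermite expansion of the logarithm of the perturbation determinant as a function of $\omega$. The charge $q_x$ is obtained by differentiating this function in $\omega_x$. We show that the derivative almost vanishes when it is averaged over the disorder in a large box around $x$. This makes the contributions of different sites nearly orthogonal, and bounds their sum by Sobolev norms on $\Omega$. These norms are in turn controlled by $\int\xi^2d\lambda$.

In Section~\ref{sec:green} we estimate averages of the Green function over a box. In Section~\ref{sec:SSF} we apply this to the perturbation determinant. The sum rule is proved in Section~\ref{sec:FSR}, and the counterexample is given in Section~\ref{sec:fail}.

\section{Averages of the Green Function}\label{sec:green}

In Sections~\ref{sec:green}--\ref{sec:FSR} we take $\sigma=1$, which is a choice of the unit of energy. We fix $\tau\ge1$ and $\lambda_0>0$ with
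\[
\sup_x\sum_y|T(x,y)|\le\tau .
\]
The spectral parameter is $w=\lambda+i\eta$, and unless otherwise stated $|\lambda|\le\lambda_0$ and $0<\eta\le1$. The letter $N$ denotes an arbitrarily large exponent. The constants $C,c>0$ depend only on $n$, $\tau$, $\lambda_0$ and $N$. We write $|x|$ for the maximum norm on $\ze^n$, and $\jap{x}=1+|x|$. We often use the fact that $\Im X:=(X-X^*)/2i\le-\eps$ implies $\norm{X^{-1}}\le1/\eps$.

Fix $x\in\ze^n$ and an integer $r\ge1$, and set
\[
\Lambda=\{y:|y-x|\le r\},\qquad S=\{y:|y-x|=r\},\qquad O=\Lambda\setminus S .
\]
By a \emph{boundary condition} we mean a complex symmetric matrix $K$ on $\ell^2(S)$ with $\Im K<0$. We define
\[
X_K=\begin{pmatrix}T_{OO}+\omega_O-w&T_{OS}\\ T_{SO}&K+\omega_S\end{pmatrix},\qquad R_K=X_K^{-1}.
\]
By the Schur complement formula, the restriction of $(T+\omega-w)^{-1}$ to $\Lambda\times\Lambda$ is $R_K$ with
\begin{equation}\label{schur}
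K=T_{SS}-w-T_{S\Lambda^c}(T_{\Lambda^c\Lambda^c}+\omega_{\Lambda^c}-w)^{-1}T_{\Lambda^cS}.
\end{equation}
This boundary condition depends only on the variables outside $\Lambda$. We measure the distance between two boundary conditions by
\[
d(K,K')=\norm{(K-i)^{-1}-(K'-i)^{-1}}\le2 .
\]
The basic estimate is the following. Note that it is uniform as $\eta\to0$.

\begin{prop}\label{prop:local}
For any two nonrandom boundary conditions $K$ and $K'$,
\[
\bigl|\E[R_K(x,x)-R_{K'}(x,x)]\bigr|\le Cr^{-N}d(K,K').
\]
\end{prop}

For Cauchy variables, averaging amounts to giving the potential a negative imaginary part, as was observed by Lloyd \cite{L}. We shall produce such an absorption for Gaussian variables, up to a negligible error, by changing their laws one at a time in the manner of Lindeberg.

\begin{proof}
Let $\gamma_s$ denote the centered Gaussian density of variance $s$. Suppose $g=(g_z)$ is a finite family of independent variables with density $\gamma_s$, and $F$ is bounded and holomorphic near the product of the closed lower half-planes. Shifting the contours, we have for $b_z\ge0$
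\begin{equation}\label{shift}
\E F(g)=\E\Bigl[F(g-ib)\prod_z\exp\Bigl(\frac{ib_zg_z}{s}+\frac{b_z^2}{2s}\Bigr)\Bigr].
\end{equation}

Write $f=R_K(x,x)-R_{K'}(x,x)$, $d=d(K,K')$, $\psi=R_K\delta_x$ and $\psi'=R_{K'}\delta_x$. Since all the matrices are symmetric, the resolvent identity gives
\[
f=\bigl((K'-i)\psi'_S\bigr)^{t}\bigl[(K-i)^{-1}-(K'-i)^{-1}\bigr](K-i)\psi_S .
\]
The equation for $\psi$ on $S$ reads $(K-i)\psi_S=-(\omega_S+i)\psi_S-T_{SO}\psi_O$, and similarly for $\psi'$. Hence, with $S'=\{y\in\Lambda:|y-x|\ge r-1\}$,
\begin{equation}\label{fbound}
|f|\le Cd\,(1+\norm{\omega_S}_\infty)^2\,\norm{1_{S'}\psi}\,\norm{1_{S'}\psi'}.
\end{equation}
This holds also for complex $\omega$. Applying (\ref{shift}) with $s=1$ and $b_z=|\Lambda|^{-1/2}$, we get $|\E f|\le Cr^{2n}d$. So we may assume that $r$ is large. We set
\[
p=r^{-1/2}=e^{-L^2},\qquad s=1/L,\qquad \eps=(s/|\Lambda|)^{1/2},
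\]
where the first formula defines $L>0$, and we let $Y=\{y:1\le|y-x|\le r-2\}$.

Let $\nu$ be the probability density given by Lemma~\ref{lem:one} below, and let $\mu$ be the law of $\zeta-ip$, where $\zeta$ has density $\gamma_s*\nu$. We replace the laws of $\omega_y$, $y\in Y$, by $\mu$, one after another. At each stage, every $\omega_z$ is the sum of a variable $g_z$ with density $\gamma_s$ and an independent variable with values in the closed lower half-plane.

Consider the step at which the law at $y$ is changed. Let $\chi(\zeta)$ be the expectation of $f$ over all the other variables, with $\omega_y=\zeta$ and $\Im\zeta<\eta$. We eliminate the site $y$ by taking a Schur complement. This deletes the row and the column of $y$ from $X_K$ and $X_{K'}$, and adds to both of them the matrix $u\,aa^{t}$, where
\[
u=-(\zeta+T(y,y)-w)^{-1},\qquad a=(T(z,y))_{z\ne y}.
\]
The vector $a$ is real, $\norm{a}\le\tau$, and $a$ is supported on the neighbors of $y$, which lie in $O$. Thus $\chi(\zeta)=\varphi(u)$, where $\varphi$ is holomorphic for $\Im u<0$. The rows indexed by $S$ are not affected, so that (\ref{fbound}) holds for the reduced matrices with any complex $u$ for which they are invertible.

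Now we apply (\ref{shift}) to $(g_z)_{z\ne y}$, with $b_z=\eps+\tau^2\sqrt s$ at the neighbors of $y$ and $b_z=\eps$ elsewhere. Then $\sum_zb_z^2/2s\le1+2n\tau^4$. The shifted matrices have imaginary part at most $-\eps$ as long as $\Im u<\sqrt s$. Therefore $\varphi$ extends holomorphically to this larger half-plane, where by (\ref{fbound})
\[
|\varphi(u)|\le Cd\,|S|\,\eps^{-2}\le Cr^{2n}d .
\]
For large $r$, the inequality $|\zeta|>2\sqrt L$ implies $|u|<\sqrt s$. Hence $\chi$ is holomorphic and bounded by $Cr^{2n}d$ on $\{\Im\zeta<\eta\}\cup\{|\zeta|>2\sqrt L\}$. By Lemma~\ref{lem:one}, the step changes $\E f$ by at most $Cr^{2n}p^Nd$. There are at most $Cr^n$ steps and $N$ is arbitrary, so that their total effect is of the required size.

After the last step, $\Im\omega_y=-p$ for all $y\in Y$. We apply (\ref{shift}) with $b_z=\eps$ for all $z\in\Lambda$. The shifted matrix satisfies $\Im X_K\le-\eps-p1_Y$. Following Combes and Thomas \cite{CT}, we conjugate it by $e^\rho$, where
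\[
\rho(z)=cp\,\min\{\max\{|z-x|,1\},\,r-2\}.
\]
The function $\rho$ is constant on $S$, and it varies only across bonds with both ends in $Y$. Hence $e^\rho X_Ke^{-\rho}-X_K$ is supported in $Y\times Y$. Its norm is at most $\tau(e^{cp}-1)\le p$ if $c$ is small. It follows that $\Im(e^\rho X_Ke^{-\rho})\le-\eps$, and so
\[
\norm{1_{S'}\psi}\le\eps^{-1}e^{-cp(r-3)}.
\]
The same is true of $\psi'$. By (\ref{fbound}), the final expectation is at most $Cr^{2n}e^{-c\sqrt r}d$. It remains to prove the next lemma.
\end{proof}

\begin{lem}\label{lem:one}
Let $L$ be sufficiently large, $p=e^{-L^2}$ and $s=1/L$. There is a probability density $\nu$ on $\re$ with the following property. If $\chi$ is holomorphic and $|\chi|\le1$ on an open set containing $\{\Im\zeta\le0\}\cup\{|\zeta|>2\sqrt L\}$, then
\[
\Bigl|\int_\re\chi(\zeta)\gamma_1(\zeta)\,d\zeta-\int_\re\chi(\zeta-ip)(\gamma_s*\nu)(\zeta)\,d\zeta\Bigr|\le Cp^N .
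\]
\end{lem}

\begin{proof}
We first find a signed density for which there is no error. Set
\[
h(u)=\int\chi(u+g-ip)\gamma_s(g)\,dg .
\]
This function is continuous and bounded by $1$ for $\Im u\le p$, and holomorphic in the interior. We have
\[
\int\chi\gamma_1=\int h(u+ip)\gamma_{1-s}(u)\,du=\int h(u)\gamma_{1-s}(u-ip)\,du .
\]
For real $u$, write $\gamma_{1-s}(u-ip)=\alpha(u)+i\beta(u)$ with $\alpha,\beta$ real. The functions $(\alpha-\gamma_{1-s})/p$ and $\beta/p$ are bounded in the Schwartz class uniformly in $L$, and $\beta$ is odd. Since $\int\beta=0$, the function $\pi^{-1}\int\beta(t)(t-u)^{-1}dt$ is bounded by $Cp(1+|u|)^{-2}$ in the lower half-plane. Its boundary value is $\tilde\beta-i\beta$, where $\tilde\beta$ is the real principal value integral. By Cauchy's theorem, $\int h(\tilde\beta-i\beta)=0$. Thus the real function $\nu_0=\alpha+\tilde\beta$ satisfies
\[
\int h\nu_0=\int\chi\gamma_1,\qquad\int\nu_0=1,\qquad|\nu_0(u)-\gamma_{1-s}(u)|\le\frac{Cp}{1+u^2}.
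\]
On $[-L,L]$ we have $\gamma_{1-s}\ge cp^{2/3}$, and hence $\nu_0\ge p^{3/4}$. So the negative part $\nu_-=\max(-\nu_0,0)$ is supported in $|u|\ge L$, and $\int\nu_-\le Cp$.

Next we move this negative mass into $[L/2,L]$. In the variable $z=L/u$, the support of $\nu_-$ lies in $[-1,1]$, and $[L/2,L]$ becomes $[1,2]$. Let $k_J(z,z')$ be the reproducing kernel of the polynomials of degree less than $J$ in $L^2([1,2])$. Its expression by Legendre polynomials shows that $|k_J|\le C_1^J$ on $[-2,2]^2$, with an absolute constant $C_1$. We choose $J=\lfloor cL^2\rfloor$ with $c$ so small that $C_1^J\le p^{-1/8}$, and we set
\[
\nu_1(u)=1_{[L/2,L]}(u)\,\frac L{u^2}\int k_J(L/u',L/u)\,\nu_-(u')\,du' .
\]
Then $|\nu_1|\le Cp^{7/8}$, and
\begin{equation}\label{moments}
\int P(L/u)(\nu_-(u)-\nu_1(u))\,du=0\qquad\text{if }\deg P<J .
\end{equation}
Consequently $\nu=\nu_0+\nu_--\nu_1$ is a probability density, and it suffices to estimate $\int h(\nu_--\nu_1)$.

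Define $h_0$ in the same way as $h$, but with the integral restricted to $|g|\le L^{3/4}$. Then $|h-h_0|\le2\exp(-L^{5/2}/2)$ on $\re$. Moreover, $h_0$ is holomorphic and bounded by $1$ in $|u|>2L^{3/4}$. Hence $h_0(L/z)$ extends holomorphically to the disc $|z|<L^{1/4}/2$. On $|z|\le2$ it differs from its Taylor polynomial of degree $J-1$ by at most $2(4L^{-1/4})^J$. By (\ref{moments}),
\[
\Bigl|\int h(\nu_--\nu_1)\Bigr|\le C\exp(-L^{5/2}/2)+C(4L^{-1/4})^J\le Cp^N.\qedhere
\]
\end{proof}

\section{Estimates on the Spectral Shift Function}\label{sec:SSF}

In this section $V=vP_0$, where $P_0$ is the projection onto $\delta_0$ and $|v|\le\tau$. We write $G_0=(H_0-w)^{-1}$ and $G=(H-w)^{-1}$. The logarithm of the perturbation determinant is
\begin{equation}\label{Phi}
\Phi(w)=\log(1+vG_0(0,0))=\int_0^v\jap{\delta_0,(H_0+sP_0-w)^{-1}\delta_0}\,ds .
\end{equation}
We recall\footnote{\ See \cite{Kr}, or \cite{S}, Chapter 11, where the SSF has the opposite sign.} that $|\xi|\le1$, $\int|\xi|=|v|$, and
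\begin{equation}\label{Phixi}
\Phi(w)=-\int\frac{\xi(t)}{t-w}\,dt,\qquad\xi(\lambda)=-\frac1\pi\lim_{\eta\downarrow0}\Im\Phi(\lambda+i\eta)\quad\text{a.e.}
\end{equation}
We set $D_x(w)=G(x,x)-G_0(x,x)$. By the resolvent identity, for all $\eta>0$,
\begin{equation}\label{Dx}
\begin{gathered}
D_x=-vG(x,0)G_0(0,x)=\frac{\partial\Phi}{\partial\omega_x},\\
\sum_xD_x=-\Phi'(w),\qquad\sum_x|D_x|\le\frac{|v|}{\eta^2}.
\end{gathered}
\end{equation}

For random variables, $\norm{\cdot}$ and $\jap{\cdot,\cdot}$ refer to $L^2(\Omega)$. Let $h_\alpha=\prod_xh_{\alpha_x}(\omega_x)$ be the orthonormal basis of Hermite polynomials, indexed by finitely supported multi-indices. We define commuting nonnegative operators by
\[
A_xh_\alpha=\sqrt{\alpha_x}\,h_\alpha,\qquad A=\sum_xA_x .
\]
Let $\E_{x,r}$ denote the integration over the variables $\omega_y$ with $|y-x|\le r$, and let $\E_x=\E_{x,0}$. These are orthogonal projections, diagonal in the Hermite basis, and
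\begin{equation}\label{count}
\sum_x(1-\E_{x,r})\le(2r+1)^n\sum_y(1-\E_y)\le(2r+1)^nA .
\end{equation}
All our estimates are expressed through the quantity
\[
Q(w)=|v|^{1/2}+\norm{A^{1/2}\Phi(w)}+\eta^2\norm{A^{5/2}\Phi(w)} .
\]

\subsection{Integration over the energy}

\begin{prop}\label{prop:Q}
We have
\[
\int_{-\lambda_0}^{\lambda_0}\int_0^1Q(\lambda+i\eta)^2\,d\eta\,d\lambda\le C|v| .
\]
\end{prop}

\begin{proof}
By (\ref{Phi}),
\[
\Phi(w)=i\int_0^\infty e^{itw}\phi(t)\,dt,\qquad\phi(t)=\int_0^v\jap{\delta_0,e^{-it(H_0+sP_0)}\delta_0}\,ds .
\]
By (\ref{Phixi}), $\phi(t)=-\int e^{-it\lambda}\xi(\lambda)d\lambda$. Hence $\int_0^\infty\norm{\phi(t)}^2dt\le2\pi|v|$.

We show that $A$ is essentially bounded by $Ct$ on $\phi(t)$. The Dyson series in $T+sP_0$ represents $\phi(t)$ as a superposition of the functions $\exp(-i\sum_x\ell_x\omega_x)$, where the $\ell_x\ge0$ are the occupation times of a path and $\sum_x\ell_x=t$. The coefficients are nonrandom, and their total variation is at most $|v|e^{2\tau t}$.

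The squared moduli of the Hermite coefficients of $e^{-i\ell\omega_0}$ form the law of a Poisson variable $m$ with mean $\ell^2$. Using $2\sqrt m\le2m$ for $\ell\le1$, and $2\sqrt m\le\ell+m/\ell$ for $\ell\ge1$, we see that the mean of $e^{2\sqrt m}$ is at most $e^{7\ell}$. Taking the product over the sites, we obtain
\[
\norm{e^A\phi(t)}\le|v|e^{bt},\qquad b=2\tau+4 .
\]
We split the spectrum of $A$ at $2(b+1)t$. For $\kappa=1/2$ and $\kappa=5/2$, this gives
\[
\norm{A^\kappa\phi(t)}\le Ct^\kappa\norm{\phi(t)}+C|v|e^{-t}.
\]
In particular $Q(w)$ is finite. By Plancherel's theorem,
\begin{align*}
\int_0^1\!\!\int_\re\eta^{2\kappa-1}\norm{A^\kappa\Phi(\lambda+i\eta)}^2d\lambda\,d\eta
&=2\pi\int_0^\infty\!\norm{A^\kappa\phi(t)}^2\!\int_0^1\eta^{2\kappa-1}e^{-2\eta t}d\eta\,dt\\
&\le C\int_0^\infty\frac{\norm{A^\kappa\phi(t)}^2}{(1+t)^{2\kappa}}\,dt\le C|v|.\qedhere
\end{align*}
\end{proof}

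\subsection{Summation over the sites}

For $j=0,1,\dots$, let $\Pi_j$ be the spectral projection of $1+A$ for the interval $[2^j,2^{j+1})$.

\begin{prop}\label{prop:sum}
For every $F\in L^2(\Omega)$,
\[
\sum_x|\jap{F,D_x(w)}|\le CQ(w)\sum_{j\ge0}\frac{2^{j/2}}{1+2^j\eta}\,\norm{\Pi_jF}.
\]
\end{prop}

\begin{proof}
We may assume $F=\Pi_jF$. Put $k=2^j$ and $\Psi=1_{[k/2,\infty)}(A)\Phi$. Then
\begin{equation}\label{high}
\begin{gathered}
\norm{A^{1/2}F}\le(2k)^{1/2}\norm{F},\\
\norm{A^{1/2}\Psi}\le\min\bigl\{\norm{A^{1/2}\Phi},\,4k^{-2}\norm{A^{5/2}\Phi}\bigr\}\le\frac{CQ}{(1+k\eta)^2}.
\end{gathered}
\end{equation}
If $\Phi=\sum\Phi_\alpha h_\alpha$, then (\ref{Dx}) and integration by parts give
\[
D_x=\sum_{\alpha_x\ge1}\sqrt{\alpha_x}\,\Phi_\alpha\,h_{\alpha-\delta_x}.
\]
Suppose $h_{\alpha-\delta_x}$ is in the range of $\Pi_j$. Then the eigenvalue of $A$ on $h_\alpha$ is at least $\max(1,k-1)\ge k/2$. Hence $\Pi_jD_x$ involves only the coefficients of $\Psi$.

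We decompose $D_x$ according to the distance from $x$ at which its dependence on the disorder begins:
\[
D_x=(1-\E_x)D_x+\sum_{r\ge0}D_{x,r}+\E D_x,\qquad D_{x,r}=(\E_{x,r}-\E_{x,r+1})D_x .
\]
The series converges in $L^2(\Omega)$.

The first term consists of the indices with $\alpha_x\ge2$. For these, $\sqrt{\alpha_x}\le2\alpha_x^{1/4}(\alpha_x-1)^{1/4}$. By the Schwarz inequality,
\[
\sum_x|\jap{F,(1-\E_x)D_x}|\le2\sum_x\norm{A_x^{1/2}F}\,\norm{A_x^{1/2}\Psi}\le2\norm{A^{1/2}F}\,\norm{A^{1/2}\Psi}.
\]
This is of the required size by (\ref{high}).

For the second term we use $\E_{x,r+1}D_{x,r}=0$ and (\ref{count}), and obtain
\begin{align*}
\sum_x|\jap{F,D_{x,r}}|&\le\sum_x\norm{(1-\E_{x,r+1})F}\,\norm{\Pi_jD_{x,r}}\\
&\le C\jap{r}^{n/2}k^{1/2}\norm{F}\Bigl(\sum_x\norm{\Pi_jD_{x,r}}^2\Bigr)^{1/2}.
\end{align*}
There are two bounds for the last sum. Since $\E_xD_x$ consists of the indices with $\alpha_x=1$,
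\[
\sum_x\norm{\Pi_jD_{x,r}}^2\le\sum_x\norm{\Pi_j\E_xD_x}^2\le\norm{A^{1/2}\Psi}^2\le\frac{CQ^2}{(1+k\eta)^4}.
\]
By Lemma~\ref{lem:decay} below, it is also at most $C\jap{r}^{-N}Q^2$. We take the geometric mean of the two bounds and sum over $r$, with $N$ large. The result is $Ck^{1/2}\norm{F}\,Q/(1+k\eta)$.

The constants $\E D_x$ contribute only when $j=0$, and $\sum_x|\E D_x|\le CQ$ by the same lemma. Thus the proposition is reduced to the following.
\end{proof}

\begin{lem}\label{lem:decay}
We have
\[
\sum_x\norm{D_{x,r}}^2\le C\jap{r}^{-N}Q^2,\qquad|\E D_x|\le C|v|^{1/2}\jap{x}^{-N}.
\]
\end{lem}

\begin{proof}
For $r=0$ we have $\sum_x\norm{\E_xD_x}^2\le\norm{A^{1/2}\Phi}^2$, as above. Let $r\ge1$. We use the notation of Section~\ref{sec:green} for the box $\Lambda$ with center $x$ and radius $r$.

Suppose first that $|x|\le r$, so that $0\in\Lambda$. The variables outside $\Lambda$ enter $G_0(x,x)$ and $G(x,x)$ only through the boundary condition. Applying Proposition~\ref{prop:local} to $T$ and to $T+V$, we get $|\E_{x,r}D_x-\E D_x|\le Cr^{-N}$. On the other hand, (\ref{Dx}) and (\ref{shift}) with $s=1$, $b_z=|\Lambda|^{-1/2}$ give
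\begin{equation}\label{near}
|\E_{x,r}D_x|\le C|v|r^n\qquad\text{if }|x|\le r .
\end{equation}
Hence $\norm{D_{x,r}}^2\le C|v|r^{n-N}$, and these $x$ contribute at most $C|v|r^{2n-N}$.

Suppose next that $|x|>r$. Then $G_0$ and $G$ restrict to $R_K$ and $R_{K'}$ on $\Lambda$, where $K$ and $K'$ are given by (\ref{schur}) for $T$ and $T+V$. By Proposition~\ref{prop:local},
\begin{equation}\label{far}
|\E_{x,r}D_x|\le Cr^{-N}d(K,K').
\end{equation}
The second assertion follows by taking the geometric mean of (\ref{near}) with $r=|x|+1$ and (\ref{far}) with $r=|x|-1$; for $|x|\le1$, (\ref{near}) alone suffices. For the first assertion, we use (\ref{far}), Lemma~\ref{lem:var} below, and (\ref{count}):
\[
\sum_{|x|>r}\norm{D_{x,r}}^2\le Cr^{13n-2N}\sum_y\norm{(1-\E_y)\Phi}^2\le Cr^{13n-2N}\norm{A^{1/2}\Phi}^2 .
\]
Since $N$ is arbitrary, the lemma follows.
\end{proof}

The remaining lemma says that the impurity cannot change the boundary condition of a box unless $\Phi$ is sensitive to the disorder on its boundary. It relies on the reality of $T$.

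\begin{lem}\label{lem:var}
Let $|x|>r\ge1$, and let $K,K'$ be as above. Then
\[
d(K,K')^2\le Cr^{12n}\sum_{y\in S}\E_{x,r}|(1-\E_y)\Phi|^2 .
\]
\end{lem}

\begin{proof}
We fix the variables outside $\Lambda$, and hence $d=d(K,K')$. The restrictions of $G_0$ and $G$ to $S\times S$ are $(K+W)^{-1}$ and $(K'+W)^{-1}$, with the same matrix
\[
W=\omega_S-T_{SO}(T_{OO}+\omega_O-w)^{-1}T_{OS}.
\]
Their difference $\Delta=(K'+W)^{-1}-(K+W)^{-1}$ is symmetric and of rank at most one. So $\Delta=aa^t$ for a vector $a$ with $a_y^2=D_y$, and $\norm{\Delta}=\sum_{y\in S}|D_y|$. With $M=(K-i)^{-1}$ and $M'=(K'-i)^{-1}$, we have
\[
M'-M=M'(K'+W)\,\Delta\,(K+W)M=\bigl(1+M'(W+i)\bigr)\Delta\bigl(1+(W+i)M\bigr).
\]
Therefore $d\le(2+\norm{W})^2\sum_{y\in S}|D_y|$.

By the Wegner estimate,\footnote{\label{fn:W}\ We use it in the form $\E\jap{\delta_y,1_I(T+\omega)\delta_y}\le C|I|$ for intervals $I$, valid for any bounded self-adjoint $T$. See \cite{W}, and \cite{AW}, Chapters 4 and 5.} the probability that $T_{OO}+\omega_O$ has an eigenvalue within $\delta$ of $\lambda$ is at most $C\delta|O|$. Hence $\norm{W}\le Cr^n$ with probability at least $1/2$, and
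\begin{equation}\label{dquarter}
d^{1/4}\le Cr^{n/2}\sum_{y\in S}\E_{x,r}|D_y|^{1/4}.
\end{equation}

Now we regard $D_y$ as a function of $\omega_y$ alone. We have $G_0(y,y)=(\omega_y-\Sigma)^{-1}$ and $G(y,y)=(\omega_y-\Sigma')^{-1}$, with nonreal $\Sigma,\Sigma'$ independent of $\omega_y$. Thus
\[
\frac{\partial\Phi}{\partial\omega_y}=D_y=\frac{\Sigma'-\Sigma}{(\omega_y-\Sigma)(\omega_y-\Sigma')}.
\]
Put $m=|\Sigma'-\Sigma|(1+|\Sigma|)^{-1}(1+|\Sigma'|)^{-1}$. Since $\E_y|\omega_y-\Sigma|^{-1/2}\le C(1+|\Sigma|)^{-1/2}$, the Schwarz inequality gives $\E_y|D_y|^{1/4}\le Cm^{1/4}$.

One of the intervals $[0,1]$, $[10,11]$, $[20,21]$ is at distance at least $4$ from both $\Sigma$ and $\Sigma'$. On this interval $|D_y|\ge cm$, and the argument of $D_y$ varies by at most $1/2$. So the values of $\Phi$ at two points $t,t'$ of the interval differ by at least $cm|t-t'|$. It follows that $\E_y|(1-\E_y)\Phi|^2\ge cm^2$. Combining the two estimates with Jensen's inequality, we obtain
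\[
\E_{x,r}|D_y|^{1/4}\le C\bigl(\E_{x,r}|(1-\E_y)\Phi|^2\bigr)^{1/8}.
\]
We insert this in (\ref{dquarter}) and take the eighth power.
\end{proof}

\section{The Friedel Sum Rule}\label{sec:FSR}

We return to a general impurity. For a finitely supported nonrandom function $B:\ze^n\to\re$, the excess charge with the cutoff $B$ is
\[
Z(B;\lambda)=\Tr\bigl[B(E_H(\lambda)-E_{H_0}(\lambda))\bigr]=\sum_xB(x)q_x(\lambda).
\]
In particular $Z_R(\lambda)=Z(\vartheta_R^2;\lambda)$.

\begin{thm}\label{thm:main}
Let $H_0$ and $H$ be given by {\rm(\ref{model})} with $\sigma>0$, and assume {\rm(\ref{assumpV})}. There is a function $\Gamma\in L^2_{\rm loc}(\re)$ such that, for almost every $\lambda\in\re$,
\begin{equation}\label{weak}
\sum_x\bigl|\E[Fq_x(\lambda)]\bigr|\le\Gamma(\lambda)\norm{F}\qquad\text{for all real }F\in L^2(\Omega),
\end{equation}
and the series $\sum_xq_x(\lambda)$ converges unconditionally in $L^2(\Omega)$ to $\xi(\lambda)$. For each such $\lambda$, and every uniformly bounded family of cutoffs $B_R$ which tends to $1$ pointwise,
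\[
\lim_{R\to\infty}\E\bigl|Z(B_R;\lambda)-\xi(\lambda)\bigr|^2=0 .
\]
\end{thm}

\begin{proof}
It suffices to consider $|\lambda|\le\lambda_0$. By the Wegner estimate,\footnote{\ See Footnote~\ref{fn:W}.} a fixed $\lambda$ is almost surely not an eigenvalue of any of the countably many operators which occur below.

First let $V=vP_0$. Since $\int_0^\infty\Re(t-\lambda-i\eta)^{-1}d\eta=\frac\pi2\operatorname{sgn}(t-\lambda)$, the spectral theorem gives, almost surely,
\begin{equation}\label{qx}
q_x(\lambda)=-\frac1\pi\int_0^\infty\Re D_x(\lambda+i\eta)\,d\eta,\qquad\int_0^\infty|\Re D_x(\lambda+i\eta)|\,d\eta\le\pi .
\end{equation}
The functions $u_j(\eta)=2^{j/2}(1+2^j\eta)^{-1}$ satisfy
\[
\int_0^\infty u_ju_{j'}\,d\eta\le C(1+|j-j'|)\,2^{-|j-j'|/2}.
\]
Hence the norm of $\sum_j\norm{\Pi_jF}u_j$ in $L^2(0,\infty)$ is at most $C\norm{F}$. We use Proposition~\ref{prop:sum} for $\eta\le1$, and (\ref{Dx}) for $\eta\ge1$. This yields
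\begin{equation}\label{absolute}
\begin{gathered}
\sum_x\int_0^\infty|\jap{F,D_x(\lambda+i\eta)}|\,d\eta\le\Gamma(\lambda)\norm{F},\\
\Gamma(\lambda)=C\Bigl(\int_0^1Q(\lambda+i\eta)^2d\eta\Bigr)^{1/2}.
\end{gathered}
\end{equation}
Together with (\ref{qx}), this proves (\ref{weak}). By Proposition~\ref{prop:Q},
\begin{equation}\label{Gamma}
\norm{\Gamma}_{L^2(-\lambda_0,\lambda_0)}\le C|v|^{1/2}.
\end{equation}

For almost every $\lambda$, we have $\Gamma(\lambda)<\infty$, and the limit in (\ref{Phixi}) holds almost surely. For such $\lambda$, (\ref{absolute}) allows us to interchange the sum over $x$ and the integral over $\eta$. We note that $\Re\Phi'(\lambda+i\eta)=\partial_\eta\Im\Phi(\lambda+i\eta)$ and $|\Im\Phi|\le\pi$. Thus, for real $F$,
\begin{equation}\label{identify}
\begin{aligned}
\sum_x\E[Fq_x(\lambda)]&=\lim_{\eps\downarrow0}\frac1\pi\int_\eps^\infty\E[F\Re\Phi'(\lambda+i\eta)]\,d\eta\\
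&=-\lim_{\eps\downarrow0}\frac1\pi\E[F\Im\Phi(\lambda+i\eps)]=\E[F\xi(\lambda)].
\end{aligned}
\end{equation}

Next let $V$ satisfy (\ref{assumpV}). We enumerate the lattice as $x_1,x_2,\dots$, and let $V_j$ be the restriction of $V$ to the first $j$ sites, with $V_0=0$. After a translation, the pair $H_0+V_j$, $H_0+V_{j-1}$ is of the type just considered, with $T+V_{j-1}$ in place of $T$. One value of $\tau$ serves for all $j$. Let $q_x^{(j)}$, $\xi_j$ and $\Gamma_j$ be the corresponding quantities. By (\ref{Gamma}) and (\ref{assumpV}), $\Gamma=\sum_j\Gamma_j$ belongs to $L^2(-\lambda_0,\lambda_0)$.

Since $V_j\to V$ in norm, $E_{H_0+V_j}(\lambda)\to E_H(\lambda)$ strongly whenever $\lambda$ is not an eigenvalue of $H$. Hence $q_x=\sum_jq_x^{(j)}$ almost surely, with partial sums bounded by $1$. By the chain rule for the SSF and Krein's bound $\norm{\xi}_{L^1}\le\Tr|V|$, we also have $\xi=\sum_j\xi_j$, with absolute convergence in $L^1(\re\times\Omega)$. Moreover $\norm{\xi_j(\lambda)}\le\Gamma_j(\lambda)$, so that for almost every $\lambda$ this series converges in $L^2(\Omega)$. Summing over $j$, we obtain (\ref{weak}) and (\ref{identify}), in the form $\sum_x\E[Fq_x]=\E[F\xi]$, for $V$.

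It remains to pass from weak to norm convergence. By (\ref{weak}),
\[
\norm{Z(B;\lambda)}\le\Gamma(\lambda)\norm{B}_\infty .
\]
We claim that $\norm{Z(B;\lambda)}\to0$ as $r\to\infty$, uniformly over the cutoffs with $|B|\le1$ which vanish for $|x|\le r$. Otherwise there would be $\delta>0$ and cutoffs $B_1,B_2,\dots$ with disjoint supports, $|B_i|\le1$ and $\norm{Z(B_i;\lambda)}\ge\delta$. Averaging $\norm{\sum_{i\le m}\pm Z(B_i;\lambda)}^2$ over the signs would give $m\delta^2\le\Gamma(\lambda)^2$ for every $m$, which is impossible. The claim implies that the series converges unconditionally, and that $Z(B_R;\lambda)$ tends to its sum. By (\ref{identify}), the sum is $\xi(\lambda)$.
\end{proof}

In this generality the SSF of a sample is defined only for almost every energy. For the mean there are no exceptional energies, and we obtain a form of the damping predicted in \cite{dG}.

\begin{cor}\label{cor:mean}
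Let $\sigma>0$, and let $V$ have finite support. Then $\E q_x(\lambda)=O(\jap{x}^{-N})$ for every $N$, locally uniformly in $\lambda\in\re$. The function $\E\xi$ has a continuous representative, and
\[
\sum_x\E q_x(\lambda)=\E\xi(\lambda)\qquad\text{for every }\lambda\in\re .
\]
\end{cor}

\begin{proof}
As above, it suffices to consider $V=vP_0$. We take the expectation of (\ref{qx}). For $\eta\le1$ we use Lemma~\ref{lem:decay}. For $\eta\ge1$, the Combes--Thomas argument and (\ref{Dx}) give $|D_x|\le C\eta^{-2}e^{-c|x|}$. This proves the decay. Each $\E q_x$ is continuous in $\lambda$ by the Wegner estimate. Hence the sum is continuous, and by Theorem~\ref{thm:main} it equals $\E\xi$ almost everywhere.
\end{proof}

\begin{rem}
We do not claim that $Z_R(\lambda)$ converges almost surely along the full family $R\to\infty$. The proof also leaves open magnetic fields, continuum models, and site distributions without a Gaussian component.
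\end{rem}

\section{A Medium without the Sum Rule}\label{sec:fail}

Finally we show that Theorem~\ref{thm:main} is false for $\sigma=0$. The medium will be a wire carrying pairs of dead ends. The impurity transfers a charge of order one from one member of each pair to the other, and a cutoff of radius $R$ separates the members of about $\log R$ pairs. We write $\lambda=2\cos\kappa$ with $0<\kappa<\pi$, and set
\[
m_k=(10\cdot4^k-25)/3+2^{k+2},\qquad k=1,2,\dots .
\]
These numbers are integers.

\begin{thm}\label{thm:fail}
Let $n\ge2$. There are a nearest-neighbor matrix $H_0=T$ with entries in $\{0,\pm1,\pm2^{-1/2}\}$ and a one-site potential $V$ with the following properties. The SSF is $\xi(\lambda)=-(\pi-\kappa)/2\pi$ on $(-2,2)$. For every real $\vartheta\in C_0^\infty(\re^n)$ equal to $1$ near the origin,
\begin{equation}\label{lacunary}
Z_R(\lambda)=-\frac3{5\pi}\cos\frac\kappa2\sum_{k:\,R\le4^k\le R^2}\sin\Bigl(\bigl(m_k-\tfrac12\bigr)\kappa\Bigr)+O(1)
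\end{equation}
as $R\to\infty$, locally uniformly in $\kappa$. Moreover $|Z_R|\to\infty$ in measure on $(-2,2)$. In particular, $\limsup_{R\to\infty}|Z_R(\lambda)|=\infty$ for almost every $\lambda\in(-2,2)$.
\end{thm}

\begin{proof}
Let $J$ be the adjacency matrix of the half-line $\{1,2,\dots\}$, and let $P_1$ be the projection onto $\delta_1$. The normalized generalized eigenfunctions of $J$ and $J+P_1$ at the energy $2\cos\theta$ are $\sqrt{2/\pi}\sin\theta s$ and $\sqrt{2/\pi}\cos\theta(s-\frac12)$, and both systems are complete. Integrating over $\kappa<\theta<\pi$, we find that $E_{J+P_1}(\lambda)-E_J(\lambda)$ has the kernel $f(s+s')$, where
\[
f(m)=-\frac1\pi\Bigl(\frac{\sin(m-1)\kappa}{m-1}+\frac{\sin m\kappa}m\Bigr).
\]
The perturbation determinant at $\lambda+i0$ is $1-e^{-i\kappa}$, which gives the stated SSF.

We cut the half-line into consecutive intervals $W_1,I_1,W_2,I_2,\dots$, with $|W_k|=2^k$ and $|I_k|=2\cdot4^k$. Let $a_k$ be the last point of $W_k$. The first and the last points of $I_k$ add up to $2a_k+2\cdot4^k+1=m_k$. We keep the basis vectors $\delta_s$ for $s\in W_k$, and we replace those in $I_k$ by
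\[
e^\pm_{k,j}=2^{-1/2}(\delta_{a_k+j}\pm\delta_{m_k-a_k-j}),\qquad j=1,\dots,4^k .
\]
In the new basis, $I_k$ becomes two chains, with hopping $1$ and with the potential $\pm1$ at the ends $e^\pm_{k,4^k}$. The vector $e^\pm_{k,1}$ is joined to the last point of $W_k$ with the amplitude $2^{-1/2}$, and to the first point of $W_{k+1}$ with the amplitude $\pm2^{-1/2}$.

We place the basis vectors in $\ze^2\subset\ze^n$ as follows.
\begin{itemize}
\item $W_k$ runs from left to right along $\{(x_1,k):2^k<x_1\le2^{k+1}\}$.
\item The chain $e^+_{k,j}$ starts at $(2^{k+1},k+1)$ and winds, row by row, through the square $\{2^k<x_1\le2^{k+1},\ k<x_2\le k+2^k\}$.
\item The chain $e^-_{k,j}$ goes straight down: $e^-_{k,j}$ is placed at $(2^{k+1}+1,k+1-j)$.
\end{itemize}
These sites are distinct, and the four vectors at each junction form a plaquette. Thus $J$ becomes a nearest-neighbor matrix $T$, which we extend by zero to the unused sites. The projection $P_1$ becomes a one-site potential $V$. The unused sites contribute neither to $\xi$ nor to $Z_R$.

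Let $B^\pm_{k,j}$ be the value of $\vartheta_R^2$ at the site of $e^\pm_{k,j}$. For $s\in W_k$, let $\bar B(s)$ be its value at the site of $\delta_s$. For $s=a_k+j$ and $s=m_k-a_k-j$, let $\bar B(s)=(B^+_{k,j}+B^-_{k,j})/2$. Then
\[
Z_R=\sum_s\bar B(s)f(2s)+\sum_kc_k\,4^kf(m_k),\qquad c_k=4^{-k}\sum_j(B^+_{k,j}-B^-_{k,j}).
\]
In what follows, the constants may depend on $\vartheta$ and, locally uniformly, on $\kappa$.

The variation of $\vartheta_R^2$ along a straight segment is bounded independently of $R$. Hence the variation of $\bar B$ on $W_k\cup I_k$, including the step to $W_{k+1}$, is at most $C2^k$. On this set $s\ge c4^k$. Since $|\sum_{s\ge s_0}f(2s)|\le C/s_0$, summation by parts shows that the first sum is $O(1)$.

In the second sum, $c_k$ is bounded. The chain $e^+_{k,j}$ lies in $2^k\le|x|\le2^{k+1}$, and the chain $e^-_{k,j}$ lies on a straight line in $2^k\le|x|\le4^{k+1}$. Hence $c_k=0$ if $4^k\le cR$ or $2^k\ge CR$, and $c_k=1+O(R4^{-k})$ if $2^k\le cR$. So $(c_k)$ differs from the indicator of $\{R\le4^k\le R^2\}$ by a sequence which is bounded in $\ell^1$. Since
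\[
4^kf(m_k)=-\frac3{5\pi}\cos\frac\kappa2\,\sin\Bigl(\bigl(m_k-\tfrac12\bigr)\kappa\Bigr)+O(2^{-k}),
\]
we obtain (\ref{lacunary}).

The sum in (\ref{lacunary}) is $U_R(\kappa/2)$, where $U_R(t)=\sum\sin N_kt$ and $N_k=2m_k-1$. It has $l\sim\log_4R$ terms, and $N_{k+1}\ge3N_k$. By the argument of Salem and Zygmund \cite{SZ}, the law of $(2/l)^{1/2}U_R$ on $[0,2\pi]$ tends to the standard normal law. Indeed, for real $z$ put $y_k=z(2/l)^{1/2}\sin N_kt$. Then
\[
\exp\Bigl(i\sum y_k\Bigr)=\prod(1+iy_k)\cdot\exp\Bigl(-\frac12\sum y_k^2+o(1)\Bigr).
\]
The product is bounded and has mean $1$, while $\sum y_k^2\to z^2$ in measure. Since the $N_k$ are odd, $|U_R|$ has the same law on $(0,\pi/2)$ as on $[0,2\pi]$. Therefore $|Z_R|\to\infty$ in measure, at the rate $\sqrt{\log R}$. Along a subsequence, it tends to infinity almost everywhere.
\end{proof}

\end{document}
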